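\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\term}[1]{\textsl{\textbf{#1}}}

\title{Topological symmetries of tropical moduli spaces of curves}
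\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be the tropical moduli space $M_{g,n}^\trop$, its compactification $\overline{M}_{g,n}^\trop$, or its link $\Delta_{g,n}$, where $2g-2+n\geq 3$. Kannan proved that the automorphisms of $Y$ as a cell complex are the permutations of the markings. We show that the cell structure can be forgotten: unless $(g,n)=(2,1)$, every self-homeomorphism of $Y$ is isotopic to a unique permutation, and the identity component of $\Homeo(Y)$ is contractible and torsion-free. In the remaining case the group of isotopy classes is $(\Z/2)^2$. As a consequence we obtain a tropical analogue of Royden's theorem: the isometry groups of $\Delta_{g,n}$ and $M_{g,n}^\trop$ are $S_n$ whenever $2g-2+n\geq 3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The moduli space $M_{g,n}^\trop$ of stable $n$-marked tropical curves of genus $g$, its compactification $\overline{M}_{g,n}^\trop$, and the locus $\Delta_{g,n}$ of curves of volume one are assembled from cells indexed by stable graphs \cite{ACP,CGP}. Kannan \cite{Kannan} showed that for $2g-2+n\geq 3$ each has automorphism group $S_n$. An automorphism in his sense takes cells to cells, and is given on each cell by a permutation of the edge lengths. In this paper we drop both requirements and study arbitrary homeomorphisms. Write $\Homeo(Y)$ for the homeomorphism group of $Y$ with the compact-open topology, and $\Homeo_0(Y)$ for its identity component. The group $S_0$ is trivial.

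\begin{thm}\label{Main}
Suppose $2g-2+n\geq 3$, and let $Y$ be one of $\Delta_{g,n}$, $M_{g,n}^\trop$, $\overline{M}_{g,n}^\trop$. Then $\Homeo_0(Y)$ is contractible and torsion-free. If $(g,n)\neq(2,1)$, then
\[\Homeo(Y)=\Homeo_0(Y)\rtimes S_n,\]
where $S_n$ permutes the markings. If $(g,n)=(2,1)$, then $\Homeo(Y)\cong\Homeo_0(Y)\rtimes(\Z/2)^2$.
\end{thm}

Thus, with one exception, the inclusion $S_n\to\Homeo(Y)$ is a homotopy equivalence. The exception has no counterpart for cellular automorphisms. The hypothesis $2g-2+n\geq3$ cannot be removed (Example \ref{Small}).

Give $\Delta_{g,n}$ and $M_{g,n}^\trop$ the path metrics induced by the Euclidean metric in the edge lengths.

\begin{cor}\label{Royden}
Suppose $2g-2+n\geq 3$.
\begin{enumerate}[(a)]
\item If $(g,n)\neq(2,1)$, every compact Lie group, in particular every finite group, which acts faithfully and continuously on $Y$ is isomorphic to a subgroup of $S_n$.
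\item The isometry groups of $\Delta_{g,n}$ and $M_{g,n}^\trop$ are equal to $S_n$.
\end{enumerate}
\end{cor}

Cellular automorphisms are isometries, so (b) recovers Kannan's theorem in this range. We do not use his theorem in the proof.

\subsection{Symmetries of tropical moduli spaces}
The cellular automorphisms in genus zero were determined by Abreu and Pacini \cite{AP}, and their result is an input to ours. Freedman, Hlavinka, and Kannan \cite{FHK} extended the calculation of \cite{Kannan} to tropical Hassett spaces, again in the cellular category. The isometry group of phylogenetic tree space, which is $M_{0,n}^\trop$, was found by Grindstaff \cite{Grindstaff}. Our use of a count of expansions to recognize graphs with two vertices follows \cite{AP,Kannan}; see also \cite{BV}.

\subsection{Connection with Outer space and buildings}
If every non-maximal simplex of a pure complex is a face of at least three simplices of the next dimension, then the skeleta are iterated branch loci, and all homeomorphisms preserve them. Francaviglia and Martino \cite{FM} use this in computing the isometry group of Outer space. Farb and Mohammadi \cite{FMo} use it for thick buildings, together with Smith theory to control maps of finite order. We borrow both ideas.

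Branching alone does not suffice here. Algom-Kfir \cite{AK} notes that the argument already fails for the simplicial completion of Outer space, which has free faces. In $\Delta_{g,n}$ there are also walls with only two sides, and faces folded by graph automorphisms. In positive genus the cell structure is therefore not topologically invariant. We replace it with a triangulation that has an invariant filtration.

\subsection{Outline of the paper}
A \term{colored complex} is a finite $\Delta$-complex $X$ with an integer color on each vertex, such that the vertices of any simplex have distinct colors. Let $X_k$ be the subcomplex spanned by the vertices of color at most $k$. Put $\cH(X)$ for the group of homeomorphisms carrying each $X_k$ onto itself, and $\cA(X)\subseteq\cH(X)$ for the finite group of color-preserving simplicial automorphisms.

Section \ref{Background} fixes notation, and Section \ref{First} exhibits subspaces of $Y$ which every homeomorphism preserves. Section \ref{Straightening} proves the next two results.

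\begin{thm}\label{Straighten}
For any colored complex $X$, there is a continuous homomorphism $\cH(X)\to\cA(X)$ which is the identity on $\cA(X)$ and has contractible, torsion-free kernel.
\end{thm}

\begin{thm}\label{Triangulate}
Let $Y$ be as in Theorem \ref{Main}. Put $X=Y$ if $Y$ is compact, and let $X=Y\cup\{\infty\}$ be the one-point compactification otherwise. Then $X$ is a colored complex in such a way that $\cH(X)=\Homeo(Y)$. If $(g,n)=(2,1)$, then $\cA(X)\cong(\Z/2)^2$. Otherwise $\cA(X)\cong\cA(\Delta_{g,n})$ by restriction, and this group contains the permutations of the markings.
\end{thm}

Theorem \ref{Main} follows from these and the result of Section \ref{Calculations}.

\begin{thm}\label{Rigid}
If $2g-2+n\geq3$ and $(g,n)\neq(2,1)$, then $S_n\to\cA(\Delta_{g,n})$ is an isomorphism.
\end{thm}

\section{Stable graphs and the local structure of $\Delta_{g,n}$}\label{Background}

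Outside Example \ref{Small}, we always assume $2g-2+n\geq3$.

\subsection{Stable graphs}
A \term{stable graph} $\G$ is a connected graph with $n$ labelled legs and weights $w\colon V(\G)\to\Z_{\geq0}$, such that $b^1(\G)+\sum w(v)=g$ and $2w(v)-2+\val(v)>0$ for all $v$. Legs count as half-edges and contribute to the valence. Contracting a loop adds one to the weight of its vertex, and contracting any other edge adds the weights of its ends. An \term{expansion} of $\G$ is a stable graph with a contraction to $\G$. A \term{splitting} is an expansion by one nonloop edge. We call $\G$ \term{pure} if $w=0$, and \term{maximal} if it is pure and trivalent.

The \term{type} of a connected induced subgraph is the pair $(h,m)$, where $h$ is its first Betti number plus its total weight, and $m$ counts its legs and the edges leaving it. The positive integer $2h-2+m$ is additive over vertices. A vertex $v$, taken with its loops, has a type $(h,m)$, and its \term{excess} is $\varepsilon(v)=2h+m-3\geq0$. Contracting an edge between distinct vertices $u,v$ produces a vertex of excess $\varepsilon(u)+\varepsilon(v)+1$.

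\subsection{Cells and sheets}
The space $M_{g,n}^\trop$ is the colimit of the orthants $\R_{\geq0}^{E(\G)}$ along contractions and isomorphisms, and $\overline M_{g,n}^\trop$ is the colimit of the cubes $[0,\infty]^{E(\G)}$. We identify them with the open and closed cones on $\Delta_{g,n}$, with apex $o$. For the latter, use a homeomorphism $[0,\infty]\cong[0,1]$ and rescale radially. The \term{base} of the closed cone is the locus where some edge is infinite.

From now on $Y$ is any of the three spaces, and the \term{cell} $C(\G)\subseteq Y$ consists of the curves with underlying graph $\G$. Its codimension is
\begin{equation}\label{Codim}
\codim\G=3g-3+n-|E(\G)|=\sum_v\big(\varepsilon(v)+w(v)\big).
\end{equation}
Near $x\in C(\G)$, the space $Y$ is modelled on
\begin{equation}\label{Local}
\Big(\R^{\dim C(\G)}\times\prod_v M^\trop_{w(v),\val(v)}\Big)\Big/\Aut(x),
\end{equation}
with a half-space as first factor if $x$ is on the base. Here $\Aut(x)$ is the group of length-preserving automorphisms of $\G$. Call $x$ \term{generic} if it is off the base and $\Aut(x)$ fixes every edge. Then $\Aut(x)$ is generated by the reversals of loops, unless $\G$ has two vertices of equal weight and no loops or legs, in which case it interchanges the vertices. The generic points of a cell form a dense connected set, since any hyperplane of nongeneric points is the mirror of a reflection, whose two sides are identified.

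Let $Z\subseteq Y$ be a closed union of cells, of pure dimension $k\geq1$. Near a generic point $x$ of a $(k-1)$-dimensional cell $C(\G)\subset Z$, the space $Z$ is the product of $\R^{k-1}$ with the cone on a finite set of \term{sheets}. These are the one-edge expansions of $\G$ whose cells lie in $Z$, modulo $\Aut(x)$.

For $m\geq3$, let $\Br_m(Z)$ be the closure of the set of points at which the germ of $Z$ is homeomorphic to the germ at the origin of $\R^{k-1}$ times the cone on $m$ or more points. It depends only on the topology of $Z$.

\begin{lem}\label{Branch}
The set $\Br_m(Z)$ is the closure of the union of the $(k-1)$-dimensional cells with at least $m$ sheets.
\end{lem}
\begin{proof}
The points in the definition form a $(k-1)$-manifold, so we may ignore any subpolyhedron of dimension $k-2$. Outside a suitable one, each point is either generic in a $(k-1)$-dimensional cell, or has a neighborhood in $Z$ which is a Euclidean space or half-space. Local homology distinguishes the points with at least $m$ sheets from all the others.
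\end{proof}

\subsection{Two known results}
The complex $\Delta_{0,m}$ is the flag complex whose vertices are the \term{splits} of an $m$-element set into two parts of size at least two. Two splits are adjacent unless they \term{cross}, meaning that each part of one meets each part of the other. Any two splits are both crossed by some split: take as one part a pair of elements which both of them separate. It is standard that $\Delta_{0,m}$ is connected through codimension one. The same then holds for $\Delta_{g,n}$, since every maximal graph is obtained from a trivalent tree by joining legs in pairs.

\begin{thm}[Abreu--Pacini \cite{AP}]\label{GenusZero}
The simplicial automorphism group of $\Delta_{0,m}$ is $S_m$ for $m\geq5$, and is the quotient $S_3$ of $S_4$ for $m=4$.
\end{thm}

\begin{thm}[Newman \cite{Newman}; see \cite{Dress}]\label{Newman}
A homeomorphism of finite order of a connected manifold which is the identity on a nonempty open set is the identity.
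\end{thm}

By attaching an exterior collar, the same conclusion holds for a connected manifold with nonempty boundary if the boundary is fixed pointwise.

\begin{exmp}\label{Small}
The four nonempty spaces $\Delta_{g,n}$ with $2g-2+n<3$ are drawn in \cite[\S2]{Kannan}. The space $\Delta_{0,4}$ has three points, $\Delta_{1,1}$ is a point, $\Delta_{1,2}$ is an interval, and $\Delta_{2,0}$ is a disk. The last two have orientation-reversing homeomorphisms, although $S_n$ acts trivially on them.
\end{exmp}

\section{First properties of $\Homeo(Y)$}\label{First}

A subset of $Y$ is \term{invariant} if every homeomorphism of $Y$ carries it onto itself.

\subsection{The subspaces $F_j$}
Call a vertex \term{soft} if it has type $(1,2)$ or $(2,1)$. Put
\[\varphi(\G)=\sum_v\varepsilon(v)-\#\{\text{soft vertices}\},\qquad F_j=\bigcup_{\varphi(\G)\geq j}C(\G).\]
Contraction does not decrease $\varphi$, so $F_j$ is closed. A graph is \term{plain} if it is pure and has no soft vertex, or equivalently if $\varphi(\G)=\codim\G$. A \term{theta tail} consists of vertices of types $(0,3)$ and $(0,4)$ joined by three edges. A plain graph with no theta tail is \term{clean}.

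\begin{lem}\label{Count}
Let $v$ be a vertex of positive excess in a plain graph $\G$. Up to reversing loops, there are at least three plain splittings at $v$. If $\G$ is clean and $(g,n)\neq(3,0)$, there are at least three clean splittings at $v$, and at least four if $\varepsilon(v)\geq2$.
\end{lem}
\begin{proof}
If $\varepsilon(v)=1$, then $v$ has type $(0,4)$. Its three splittings create neither soft vertices nor theta tails.

Otherwise, let $v$ have type $(h,m)$, and consider the $h+\binom{h+m}{2}$ splittings which move two half-edges to a new trivalent vertex. Such a splitting is plain unless the remaining vertex $v'$ is soft. If $\varepsilon(v)\geq4$, then $v'$ is never soft and there are at least six. The other cases are as follows.
\[\begin{array}{c|cccccc}
\text{type of }v&(0,5)&(1,3)&(0,6)&(1,4)&(2,2)&(3,0)\\\hline
\text{plain splittings of this form}&10&4&15&11&7&3
\end{array}\]
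A theta tail is created only if $v$ has type $(0,5)$ or $(1,3)$, three of its edges lead to one trivalent vertex, and the other two half-edges are moved. For type $(0,5)$ this excludes at most one splitting. For type $(1,3)$ it forces $(g,n)=(3,0)$, as does a vertex of type $(3,0)$.
\end{proof}

\begin{prop}\label{Fine}
Each $F_j$ is invariant.
\end{prop}
\begin{proof}
Without changing $\varphi$, we can expand any graph to a plain one. To do so, replace weights by loops, split each vertex of type $(1,2)$, and split each vertex of type $(2,1)$ into a theta tail. By Lemma \ref{Count}, $F_j$ is therefore the closure of the plain cells of codimension $j$.

Let $C(\G)\subset F_j$ have codimension $j+1$. If $\varphi(\G)=j+1$, then $\G$ is plain and $F_j$ has at least three sheets there. If $\varphi(\G)=j$, then by \eqref{Codim} it has either a single unit of weight or a single soft vertex, which any sheet must remove. There is one sheet for a unit of weight, there are two for a vertex of type $(1,2)$, and there is one for a vertex of type $(2,1)$. Hence $F_{j+1}=\Br_3(F_j)$ as long as $\dim F_j>0$. Since $F_0=Y$, the result follows.
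\end{proof}

\subsection{The subspaces $K_j$}\label{CoarseSection}
In this subsection assume $(g,n)\neq(2,1),(3,0)$. Call a connected induced subgraph \term{small} if its type is $(1,1)$, $(1,2)$, or $(2,1)$. The whole graph is never small. The vertices of positive excess in small subgraphs are exactly the soft vertices and the four-valent vertices of theta tails.

Let $\kappa(\G)$ be the total excess of the vertices lying in no small subgraph. Thus $\G$ is clean if and only if $\kappa(\G)=\codim\G$.

\begin{defn}
If $\G$ has at least two vertices, an edge of $\G$ is \term{essential} if it is not a loop and lies in no small subgraph.
\end{defn}

\begin{lem}\label{Essential}
Suppose $\G$ has at least two vertices. Then $\G$ has an essential edge. Contracting an inessential edge changes neither $\kappa$ nor the set of essential edges. Contracting an essential edge strictly increases both $\kappa$ and $\varphi$.
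\end{lem}
\begin{proof}
We first show that the maximal small subgraphs are disjoint. Let $S,S'$ be small subgraphs which meet, neither containing the other. Neither has type $(1,1)$, since such a subgraph is a single vertex.

Suppose $S$ has type $(2,1)$. The unique edge leaving $S$ cuts $S'$ into $S'\cap S$ and $S'\sm S$. The first piece has $m\geq2$, since it is not all of $S$. Stability then forces the second piece to have type $(1,1)$. This gives $(g,n)=(3,0)$, which is excluded.

So both have type $(1,2)$. Each then has two vertices, and they share a vertex of type $(0,3)$. In each, the other vertex is either of type $(1,1)$ or joined to the shared vertex by two edges. The three vertices therefore span a subgraph with $h\geq2$ and $2h-2+m=3$, which is small. This proves disjointness.

As $\G$ is connected and not small, it has an essential edge. The preimage of a small subgraph under a contraction is small. When an inessential edge is contracted, the image of each maximal small subgraph is small, and any edge which becomes a loop was already inessential. This proves the second assertion. When an essential edge $uv$ is contracted, the new vertex lies in no small subgraph and has excess $\varepsilon(u)+\varepsilon(v)+1$. This proves the third.
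\end{proof}

It follows that $K_j=\bigcup_{\kappa(\G)\geq j}C(\G)$ is closed.

\begin{prop}\label{Coarse}
Each $K_j$ is invariant.
\end{prop}
\begin{proof}
Any graph expands to a clean graph with the same $\kappa$. By Lemma \ref{Count}, $K_j$ is the closure of the clean cells of codimension $j$.

Let $j\geq1$, and let $C(\G)\subset K_j$ have codimension $j+1$. If $\kappa(\G)=j$, then $\G$ has a single unit of weight, vertex of type $(1,2)$, or theta tail, which any sheet of $K_j$ must remove. There are then at most three sheets. If $\kappa(\G)=j+1$, then $\G$ is clean and has either a vertex of excess at least two or two vertices of excess one. Lemma \ref{Count} gives at least four sheets, since a generic automorphism can interchange two vertices of excess one only when $(g,n)=(3,0)$. So $K_{j+1}=\Br_4(K_j)$ as long as $\dim K_j>0$, and it remains to treat $K_1$.

Write $F_1\sm F_2=Z_0\sqcup Z_1$, according to the value of $\kappa$. By Lemma \ref{Essential}, both parts are closed in $F_1\sm F_2$, so both are unions of its components. As $K_1=\overline{Z_1}$, it suffices to tell the two kinds of component apart. Call $x\in F_1\sm F_2$ \term{unibranch} if it has arbitrarily small open neighborhoods $U\subset Y$ with $U\sm F_1$ connected.

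Each component of $Z_0$ contains a cell of codimension one whose graph has a theta tail. Where the three edges of the tail have equal length, $\Aut(x)$ permutes the three sheets transitively, so $x$ is unibranch. This locus has codimension three in $Y$.

We claim that the unibranch points of $Z_1$ lie in a polyhedron of codimension at least four. Let $x\in C(\G)\subseteq Z_1$ be one. The graph $\G$ has a unique vertex $v$ of type $(0,4)$. In \eqref{Local}, $F_1$ is the locus where $v$ is not split. So $\Aut(x)$ is transitive on the three splittings at $v$. It therefore has an element $\alpha$, of order a power of three, which cyclically permutes three edges $e_1,e_2,e_3$ at $v$. This imposes two linear conditions on $x$, which is enough if $\codim\G\geq2$.

If $\codim\G=1$, the far ends of the $e_i$ are trivalent. They are distinct, because $\alpha$ permutes them cyclically and $v$ is not in a theta tail. Being moved by $\alpha$, they carry no legs, and $\alpha$ moves every edge incident to them. So $\alpha$ has a second nontrivial orbit of edges, which imposes two more conditions.
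\end{proof}

\subsection{Roses and bananas}\label{BananaSection}
In this subsection assume $g\geq1$ and $(g,n)\neq(2,1)$. The locus $R$ of curves with one vertex, or \term{roses}, equals $F_{2g-3+n}$ and so is invariant. Reading weights as loops of length zero, we have
\[R=\{\ell_1\geq\cdots\geq\ell_g\geq0\}.\]
Let $R_i$ be the facet $\ell_i=\ell_{i+1}$ for $i<g$, and let $R_g$ be the facet $\ell_g=0$.

A \term{banana} is a pure graph with two vertices and no loops. If its markings are divided as $A\sqcup A^c$, the closure of its cell is
\[B_A=\{\ell_1\geq\cdots\geq\ell_{g+1}\geq0\}.\]
It contains $R$ as the facet $\ell_{g+1}=0$. Let $N_i$ be its facet $\ell_i=\ell_{i+1}$, so that $N_i\cap R=R_i$ for $1\leq i\leq g$. A \term{bridge graph} is a pure graph with two vertices, one of which carries $g$ loops. Its closed cell is parameterized by a point of $R$ and the length of the bridge.

Let $P$ be the closed cell of a plain rose, banana, or bridge graph, of codimension $j$. Its interior is contractible and consists of generic points, so the sheets of $F_{j-1}$ along it form a single finite set $\cS(P)$. Say that two sheets are \term{joined} at $x\in\partial P$ if, for every neighborhood $U$ of $x$, some component of $U\cap(F_{j-1}\sm F_j)$ contains germs of both along the interior of $P$.

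At an interior point of a facet $\ell_i=\ell_{i+1}$, the model \eqref{Local} shows that two distinct sheets are joined exactly when the transposition $s_i=(i\;\;i+1)$ interchanges them. No distinct sheets are joined at an interior point of the base. The same is true on a facet where a loop has length zero. Indeed, there each sheet is obtained by adding either two parallel edges, or a loop and a nonloop edge. Its only face outside $F_j$, if any, comes from contracting the loop, and this face determines the sheet.

So these facets carry involutions of $\cS(P)$. A homeomorphism $\Phi$ of $Y$ taking $P$ to another such cell $P'$ induces a bijection $\Phi_*\colon\cS(P)\to\cS(P')$. It takes the union of the facets with involution $s$ to the union of those with involution $\Phi_*s\Phi_*^{-1}$. When $P\neq R$, we leave the invariant facet $R$ out of this discussion.

\begin{prop}\label{Banana}
Let $\Phi\in\Homeo(Y)$.
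\begin{enumerate}[(a)]
\item If $g=1$, then $\Phi$ permutes $B_{\{1\}},\dots,B_{\{n\}}$.
\item If $g\geq2$, then $\Phi$ preserves $B_\varnothing$, and $\Phi_*$ commutes with the action of $S_{g+1}$ on $\cS(B_\varnothing)$.
\item Each $R_i$ is invariant.
\end{enumerate}
\end{prop}
\begin{proof}
The components of $F_{2g-4+n}\sm R$ correspond to the plain graphs with two vertices, and hence to the $S_g$-orbits in $\cS(R)$. A sheet along $R$ sends each loop to the first vertex, to the second vertex, or to an edge between them. It is fixed by $S_g$ exactly when all loops are treated alike. (When $n=0$ the vertices are unordered, but then $g\geq3$, so an orbit of nonconstant assignments has more than two elements.) Thus $\Phi$ permutes the closed cells of bananas and plain bridge graphs. Bridge graphs exist only if $n\geq2$.

If $n\geq1$, some vertex of a banana has valence at least four and carries a leg. The splits pairing that leg with one of the $g+1$ edges are distinct, so $S_{g+1}$ acts faithfully on $\cS(B_A)$. Thus a banana has $g$ distinct nontrivial involutions, while a bridge graph has at most $g-1$. So $\Phi$ permutes the $B_A$. For $n\geq1$ we have
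\[|\cS(B_A)|=2^{g+|A|}+2^{g+n-|A|}-2g-n-4,\]
which determines $\{|A|,n-|A|\}$. This proves (a) and the first part of (b). It also gives (c) for $g=1$, since $R_1=N_1\cap R$ for every banana.

Suppose $g\geq2$ and $(g,n)\neq(3,0)$. The action of $S_{g+1}$ on $\cS(B_\varnothing)$ is faithful, also when $n=0$, as then $g+1\geq5$. Conjugation by $\Phi_*$ permutes $s_1,\dots,s_g$ by a symmetry of the Coxeter diagram, so it fixes them or reverses their order. Reversal would give $\Phi(R_1)=R_g$. But $R_g$ carries the trivial involution of $\cS(R)$, whereas the involution of $R_1$ interchanges the sheets which split off the first and the second loop. So each $s_i$, $N_i$, and $R_i$ is preserved.

If $(g,n)=(3,0)$, then $s_1=s_3\neq s_2$ on $\cS(B_\varnothing)$, so $\Phi$ permutes $\{R_1\cup R_3,R_2\}$. The group $S_3$ acts faithfully on the three sheets along $R$ in which exactly one loop survives, so $\Phi$ also permutes $\{R_1,R_2\}$. Hence it preserves $R_2$, $R_1$, and $R_3$, and $\Phi_*$ commutes with each $s_i$.
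\end{proof}

\section{A straightening procedure for homeomorphisms}\label{Straightening}

\subsection{Proof of Theorem \ref{Straighten}}
We apply the Alexander trick \cite{Alexander} one color at a time. A \term{colored map} is a color-preserving simplicial map. By induction on the number of available colors, we construct a homotopy of homomorphisms $r_s\colon\cH(X)\to\cH(X)$, for $s\in[0,1]$, such that:
\begin{enumerate}[(i)]
\item $r_0$ is the identity, each $r_s$ fixes $\cA(X)$ pointwise, and $r_1$ has image $\cA(X)$;
\item if $f\colon X\to\widetilde X$ is a colored map and $\Phi\in\cH(X)$, $\widetilde\Phi\in\cH(\widetilde X)$ satisfy $f\Phi=\widetilde\Phi f$, then $f\,r_s(\Phi)=r_s(\widetilde\Phi)f$;
\item $\ker r_1$ is torsion-free.
\end{enumerate}
This suffices. Since $\cA(X)$ is discrete, the homotopy preserves $\ker r_1$ and contracts it.

There is nothing to prove when there are no colors. Let $d$ be the top color and put $X'=X_{d-1}$. For a vertex $v$ of color $d$, let $L_v$ be its link, which has one simplex for each simplex properly containing $v$. Put $L=\bigsqcup L_v$, and let $C$ be the disjoint union of the closed cones on the $L_v$. Then $X$ is obtained by attaching $C$ to $X'$ along a colored map $q\colon L\to X'$. The map $\chi\colon C\to X$ has finite fibers and identifies $C\sm L$ with $X\sm X'$.

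\medskip\noindent\textbf{(Step 1)} Each $\Phi\in\cH(X)$ lifts uniquely to a homeomorphism $\widehat\Phi$ of $C$, which depends continuously on $\Phi$.

Fix metrics. For each $\eta>0$ there is $\delta>0$ such that a connected subset of $C$ whose image has diameter less than $\delta$ has diameter less than $\eta$. Otherwise a Hausdorff limit would be a nondegenerate continuum in a fiber of $\chi$. Also, nearby points of $C\sm L$ are joined by arcs of small diameter in $C\sm L$. Together these facts show that $\Phi$ and $\Phi^{-1}$ are uniformly continuous on $C\sm L$ for the metric of $C$, so they extend to $C$. The same argument shows that the lifts of a convergent sequence are equicontinuous. They converge pointwise on $C\sm L$, and hence uniformly.

Write $\Phi'\in\cH(X')$ and $\Phi_L$ for the restrictions of $\Phi$ to $X'$ and of $\widehat\Phi$ to $L$. Then $q\Phi_L=\Phi'q$, and so $\Phi_L\in\cH(L)$.

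\medskip\noindent\textbf{(Step 2)} Write the points of $C$ as $ty$, with $y\in L$ and $t\in[0,1]$, where $t=0$ at an apex. For $0<u\leq1$, replace $\widehat\Phi$ by
\[ty\longmapsto\begin{cases}u\,\widehat\Phi\big((t/u)y\big)&\text{if }t\leq u,\\ t\,\Phi_L(y)&\text{if }t\geq u,\end{cases}\]
leaving it unchanged on isolated apices. These homeomorphisms agree with $\Phi_L$ on $L$, so they glue to $\Phi'$. As $u\to0$ they converge, uniformly in $\Phi$, to the cone on $\Phi_L$. This is the first half of $r_s$.

\medskip\noindent\textbf{(Step 3)} For the second half, use $r_s(\Phi')$ on $X'$ and the cone on $r_s(\Phi_L)$ on $C$. The cone is defined because $r_s(\Phi_L)$ permutes the components of $L$ as $\Phi_L$ does. The two maps glue by (ii) for $q$.

Property (i) is clear. A colored map induces a map of the cones $C$, which intertwines the lifts by density. So (ii) follows from the formula in Step 2 and induction.

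Finally, let $\Phi\in\ker r_1$ have finite order. It fixes isolated apices, and by induction $\Phi'$ and $\Phi_L$ are trivial. Extend the cones to radius $2$, and extend $\widehat\Phi$ by the identity. For a maximal simplex $\tau$ of $L$, the open set $\operatorname{int}(\tau)\times(0,2)$ lies in one component of the set of manifold points. By Theorem \ref{Newman}, $\widehat\Phi$ is the identity on this component. These sets are dense, which proves (iii).\qed

\subsection{Proof of Theorem \ref{Triangulate} for $(g,n)\neq(2,1),(3,0)$}\label{General}
Declare all edges of a rose to be essential, and define the color of a graph by
\[c(\G)=\begin{cases}|E(\G)|-1&\text{if }\G\text{ is a rose},\\ 3g-4+n-\kappa(\G)&\text{otherwise}.\end{cases}\]
Roses have color at most $g-1$, and other graphs have color at least $g$. By Lemma \ref{Essential},
\begin{quote}
$(\star)$ every graph with an edge has an essential edge; contracting an essential edge lowers the color; contracting an inessential edge changes neither the color nor the set of essential edges.
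\end{quote}

Let $\sigma(\G)$ be the simplex on $E(\G)$. Let $p(\G)$ be the barycenter of the face spanned by the essential edges, and give it color $c(\G)$. Subdivide $\sigma(\G)$ recursively, as the cone from $p(\G)$ over the facets $\sigma(\G/e)$ with $e$ essential. By $(\star)$, this is a colored triangulation. If $f$ is inessential, then $p(\G/f)=p(\G)$, so by induction it restricts to the chosen triangulation on every facet. All gluing maps are therefore colored, and $\Delta_{g,n}$ becomes a colored complex on which $S_n$ acts by colored maps.

The other two choices of $X$ are the joins $\{o\}*\Delta_{g,n}$ and $\{o,\infty\}*\Delta_{g,n}$. Give $o$ the color $-1$ and $\infty$ the color $-2$. Then $\cA(X)=\cA(\Delta_{g,n})$.

In every case $X_k\cap Y$ is the union of the cells of color at most $k$, so
\[X_k\cap Y=\begin{cases}K_{3g-4+n-k}&\text{if }k\geq g-1,\\ R_{k+2}\cap\cdots\cap R_g&\text{if }-1\leq k<g-1.\end{cases}\]
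These sets are invariant by Propositions \ref{Coarse} and \ref{Banana}. If $Y$ is not compact, it is locally compact and locally connected, so $\Homeo(Y)$ is the stabilizer of $\infty$ in $\Homeo(X)$ as a topological group. Thus $\cH(X)=\Homeo(Y)$.

\subsection{The cases $(3,0)$ and $(2,1)$}\label{Exceptional}
Here the locus $\varphi=0$ needs a separate description. Let $\Omega$ be this locus, with the cell of the complete graph on four vertices removed if $g=3$.

Form $Q$ from the orthant $O=\R_{\leq0}^g$ and $g$ disjoint half-spaces $H_i=\{s\in\R^g\mid s_i\geq0\}$, by gluing $H_i$ to $O$ along $O\cap\{s_i=0\}$. Let $\partial Q$ be the closure of the unglued parts of the hyperplanes $\partial H_i$. For $g=2$, the link of the origin in $Q$ is an arc, reflected by $S_2$. For $g=3$, it is a triangle with a disk attached along each side. This is a disk, and a fundamental domain for $S_3$ is a sector bounded by two mirrors and a boundary arc. In both cases the link is equivariantly the cone on its boundary. So there is an equivariant homogeneous homeomorphism
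\begin{equation}\label{Collar}
(Q,\partial Q)\cong(\partial Q\times\R_{\geq0},\ \partial Q\times\{0\}).
\end{equation}

Given $(s,l)\in Q\times\R_{\geq0}^g$, define the $i$th \term{bead}, a metric graph with two free half-edges, as follows.
\begin{itemize}
\item If $s_i\geq0$, take two vertices, each with a free half-edge, joined by edges of lengths $s_i$ and $s_i+l_i$.
\item If $s_i\leq0$, take a vertex with both free half-edges, and attach to it a \term{lollipop}: an edge of length $-s_i$ ending in a loop of length $l_i$.
\end{itemize}
When $g=2$, the third bead is a vertex carrying the marking and two free half-edges. For $s\in H_i$, join the two beads other than the $i$th into a ring, by edges of lengths $s_i$ and $s_i+l_i$. For $s\in O$, attach the $g$ lollipops, and the marking if there is one, to a single vertex. After contracting edges of length zero, these rules agree on $O\cap H_i$. They define a proper homogeneous map
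\[(Q\times\R_{\geq0}^g)/S_g\longrightarrow M_{g,n}^\trop.\]

Points with $s\in\partial Q$ give curves with a vertex of type $(0,4)$ or $(2,1)$, or contractions of these, and so land in $F_1$. The other points map bijectively onto $\Omega$. Indeed, the pure graphs of $\Omega$ are the star of lollipops with at most one stem contracted, and the rings in which each unmarked bead is a double edge, a loop, or a lollipop. There are five when $g=2$ and eight when $g=3$, and in each case the metric graph determines $(s,l)$ up to $S_g$. By \eqref{Collar}, $\Delta_{g,n}$ is therefore obtained from $\Delta_{g,n}\sm\Omega$ by attaching the cone on
\[L=\text{the link of the origin in }(\partial Q\times\R_{\geq0}^g)/S_g\]
along the resulting map $q\colon L\to F_1$.

\medskip\noindent\underline{The case $(3,0)$.} Outside $\Omega$, the pure graphs are:
\begin{itemize}
\item the complete graph, with $\varphi=0$;
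\item its one-edge contraction, and a lollipop attached to a vertex of a theta graph or of a two-loop rose, with $\varphi=1$;
\item the banana, and the theta graph with a loop at a vertex, with $\varphi=2$;
\item the rose.
\end{itemize}
For these graphs and their contractions, treat roses as before. In any other graph, declare the bridge to be the only essential edge if there is a bridge, and otherwise declare all nonloop edges essential. Give such a graph the color $5-\varphi$. The list shows that $(\star)$ holds, so \S\ref{General} triangulates $\Delta_{3,0}\sm\Omega$.

Each orthant of $\partial Q\times\R^3_{\geq0}$ maps linearly onto a region of some $\R_{\geq0}^{E(\G)}$ cut out by inequalities between parallel edges. Such a region is a subcomplex, because transposing parallel edges is a colored automorphism, whose mirror is a subcomplex. So the triangulation pulls back along $q$ to $L$. Cone it off with a vertex of color $5$, and treat $o$ and $\infty$ as before. Now $X_k\cap Y=F_{5-k}$ for $2\leq k\leq5$, and the lower terms are intersections of the $R_i$. Propositions \ref{Fine} and \ref{Banana} finish this case.

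\medskip\noindent\underline{The case $(2,1)$.} Here $F_1\subset\Delta_{2,1}$ is the triangle $W=\{x\geq y\geq z\geq0\}$ of theta graphs marked at a vertex. The space $L$ is the projectivization of
\[\{(p;b,b')\mid p\geq0,\ b\geq b'\geq0\}\big/\big((p;b,0)\sim(b;p,0)\big),\]
and $q$ sorts the three coordinates. So $L$ consists of three copies $W_1,W_2,W_3$ of $W$, according to the rank of $p$. The copies $W_1,W_2$ are glued along $\alpha=\{x=y\}\cup\{z=0\}$, and $W_2,W_3$ are glued along $\beta=\{y=z\}$.

The arcs $\alpha$ and $\beta$ make $W$ a bigon, that is, the suspension of an interval $I$. Then $q$ is the suspension of the map $\widetilde I\to I$ which folds an interval in three. Let $Z$ be obtained by attaching the cone on $\widetilde I$ to $I$ along this map. We conclude that
\[X\cong T*Z,\]
where $T$ is a pair of points, an interval, or a circle through $\infty$, for $Y=\Delta_{2,1}$, $\overline M_{2,1}^\trop$, or $M_{2,1}^\trop$ respectively.

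Color the ends of $I$ by $1$, its midpoint by $2$, and the apex of $Z$ by $3$. If $T$ is a pair of points, color both by $0$. Otherwise color its ends, or $\infty$, by $-1$, and add one vertex of color $0$. Then $\cA(X)=\cA(T)\times\cA(Z)\cong(\Z/2)^2$, where the second factor reverses $\widetilde I$ and $I$.

It remains to check invariance. Use $W,\alpha,\beta$ also for the corresponding subsets of $Y$. The set $W$ is invariant by Proposition \ref{Fine}. There are three sheets along its interior. In the sense of \S\ref{BananaSection}, the first two are joined along $\alpha$, the last two along $\beta$, and none along the base. So any homeomorphism permutes $\{\alpha,\beta\}$. It therefore preserves $X_2\cap Y=W$, $X_1\cap Y=\alpha\cup\beta$, and $X_0\cap Y=\alpha\cap\beta$, as well as the ends of $T$ if it is an interval. This completes the proof of Theorem \ref{Triangulate}.\qed

\section{Calculations near a banana and in codimension two}\label{Calculations}

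We now prove Theorem \ref{Rigid}, so $Y=\Delta_{g,n}$ and $(g,n)\neq(2,1)$. When $g=0$, our triangulation is the barycentric subdivision colored by dimension, and the result is Theorem \ref{GenusZero}. Assume $g\geq1$, and fix $\Phi\in\cA(\Delta_{g,n})$, which has finite order. We will find a permutation agreeing with $\Phi$ near one point, and then spread the agreement with the following lemma.

\begin{lem}\label{Continue}
Let $\G$ be plain of codimension $j$, and let $x$ be a generic point of a cell of codimension $j+1$. Suppose $\Phi$ is the identity on the cell of $x$, and preserves a sheet of $F_j$ at $x$ which lies in $C(\G)$. Then $\Phi$ is the identity on $C(\G)$.
\end{lem}
\begin{proof}
Near $x$, the closed sheet is a half-space. The union of the iterates of a small connected neighborhood of $x$ in it is a connected $\Phi$-invariant manifold, whose boundary is fixed pointwise. By Theorem \ref{Newman}, $\Phi$ is the identity there. Now apply that theorem again, to the component of the manifold locus of $F_j$ which contains the generic points of $C(\G)$.
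\end{proof}

\subsection{Extracting the permutation}
Put $B=B_\varnothing$ if $g\geq2$ and $B=B_{\{1\}}$ if $g=1$, and let $\mathbf B$ be the corresponding banana.

\begin{prop}\label{Start}
After composing $\Phi$ with an element of $S_n$, it is the identity on the cell of every maximal expansion of $\mathbf B$.
\end{prop}
\begin{proof}
By Proposition \ref{Banana}, we may assume that $\Phi$ preserves $B$, and also every $B_{\{i\}}$ if $g=1$. As $B$ is a single simplex of our triangulation, $\Phi$ fixes it pointwise. Fix an interior point $x$ of $B$, and let $m\leq m'$ be the valences of the vertices of $\mathbf B$. By \eqref{Local}, the link transverse to $B$ at $x$ is
\[J=\Delta_{0,m}*\Delta_{0,m'},\]
divided by the interchange of the factors if $n=0$. Here $\Delta_{0,3}=\varnothing$. All expansions of $\mathbf B$ are plain. So the local components of the sets $F_j\sm F_{j+1}$ at $x$, which we call \term{local cells}, correspond to the simplices of $J$, up to the interchange if $n=0$. The map $\Phi$ permutes them and preserves incidence.

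\medskip\noindent\underline{If $g\geq2$ and $n\geq1$}: here $m=g+1$ and $m'=g+1+n\geq5$. The vertex sets of the nonempty factors of $J$ are the components of the graph of non-adjacent pairs, and they have different sizes. So $\Phi$ acts on each factor, commuting with $S_{g+1}$. By Theorem \ref{GenusZero}, it acts trivially on the first. On the second it acts by an element of the centralizer of $S_{g+1}$ in $S_{g+1+n}$, which is $S_n$. After composing with a permutation, $\Phi$ preserves every local cell.

\medskip\noindent\underline{If $g=1$}: here $J=\Delta_{0,n+1}$, on the two edges $a,a'$ and the markings $2,\dots,n$. For $i\geq2$, let $\G_i$ be the triangle whose vertices carry $\{1\}$, $\{i\}$, and the remaining markings. A genus one graph with three vertices which is not a triangle contracts to at most one banana. It follows that $C(\G_i)$ is the only component of $F_{n-3}\sm F_{n-2}$ whose closure contains $B_{\{1\}}$ and $B_{\{i\}}$, so $\Phi$ preserves it.

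This cell is subdivided barycentrically, and its three sides lie over distinct bananas. So $\Phi$ acts on the hexagonal link of its barycenter, fixing the two vertices over $B_{\{1\}}$ and $B_{\{i\}}$. These are not opposite, so $\Phi$ is the identity on $C(\G_i)$. Hence $\Phi$ fixes the splits with parts $\{a,i\}$ and $\{a',i\}$ for all $i\geq2$. By Theorem \ref{GenusZero}, it preserves every local cell.

\medskip\noindent\underline{If $n=0$}: local cells are unordered pairs $\{T,T'\}$ of possibly empty simplices of $\Delta_{0,g+1}$. Call $\{s,\varnothing\}$, for a split $s$, a ray. Two distinct rays are faces of exactly one common local cell of the next dimension if they cross, and of two otherwise. So $\Phi$ acts on the rays by an automorphism of $\Delta_{0,g+1}$. This commutes with $S_{g+1}$, and is trivial by Theorem \ref{GenusZero}.

Since any two splits are both crossed by some split, the cells $\{T,\varnothing\}$ are exactly those which share a coface with every ray. Each is determined by its rays, so each is preserved. If $T$ is a maximal simplex, the cells $\{T,T'\}$ form a copy of the face poset of $\Delta_{0,g+1}$. On this copy $\Phi$ fixes every vertex $s\notin T$, as $\{T,s\}$ is determined by its rays. Each $s\in T$ is the only element of $T$ crossed by a suitable split outside $T$, so it is fixed as well. Thus $\Phi$ preserves all the $\{T,T'\}$ with $T$ maximal.

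\medskip
In each case, any top-dimensional local cell is reached from $B$ by a chain of preserved local cells, obtained by expanding first one vertex and then the other, one edge at a time. Each member of the chain contains exactly one sheet along the previous one. Apply Lemma \ref{Continue} along the chain.
\end{proof}

\subsection{Crossing walls}
Call an edge $e$ of a maximal graph $\G$ \term{settled} if $\Phi$ is the identity on the cell of every maximal expansion of $\G/e$. By Lemma \ref{Continue}, this holds as soon as $\Phi$ is the identity on $C(\G)$ and preserves every sheet of $Y$ at a generic point of $C(\G/e)$. The second condition follows from the first if $e$ is a loop or has a parallel edge, since there are then at most two sheets.

\begin{lem}\label{Propagate}
Let $\G,\G'$ be maximal graphs with $\G/e=\G'/e'$, and let $f$ be an edge of this contraction. If $e$ and $f$ are settled in $\G$, then $f$ is settled in $\G'$.
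\end{lem}
\begin{proof}
As $e$ is settled, $\Phi$ is the identity on $C(\G')$. We may assume that $e$ is not a loop, since otherwise $\G'=\G$. We may also assume that $f$ is not a loop of $\G'$ and has no parallel edge there. Then $\G/\{e,f\}$ is pure of codimension two. By \eqref{Local}, the transverse link at a generic point of its cell is a graph $\Lambda$, in which $\G$ and $\G'$ give edges and $\G'/f$ gives a trivalent vertex.

The complex $\Delta_{0,4}$ is three points and $\Delta_{0,5}$ is the Petersen graph. Dividing by the generic automorphisms gives the following possibilities.
\[\begin{array}{l|l}
\text{vertices of positive excess}&\Lambda\\\hline
(0,5)&\text{the Petersen graph}\\
(1,3)&K_4\text{, with the three edges at one vertex bisected}\\
(2,1)&\text{a pentagon with one pendant edge}\\
(0,4),(1,2)&K_{2,3}\\
(0,4),(0,4)&K_{3,3}\\
(0,4),(0,4)\text{, interchanged}&\text{a triangle with a pendant edge at each vertex}
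\end{array}\]
Here $K_4$, $K_{2,3}$, $K_{3,3}$ are the complete and complete bipartite graphs, and a pendant edge is an edge folded in half. Two vertices of type $(1,2)$ give a circle, which has no trivalent vertex and so does not occur.

The map $\Phi$ fixes the cell of $\G/\{e,f\}$ pointwise. Its local complement is the product of $\Lambda$ with a Euclidean space. So $\Phi$ permutes the trivalent vertices of $\Lambda$ and the half-edges at them, by an automorphism of the graph obtained by erasing bivalent vertices.

Since $e$ and $f$ are settled, $\Phi$ is the identity over the edge given by $\G$ and over all adjacent edges. In every row but the third, this edge has a trivalent endpoint, and the resulting conditions force the automorphism to be trivial. For the Petersen graph, this is the fact that only the identity of $S_5$ fixes the pairs $12,34,35,45,15,25$. The other rows are immediate. In the third row, $\Phi$ is the identity over some edge of the pentagon. Lemma \ref{Continue} extends this across bivalent vertices to the whole pentagon, so the automorphism is again trivial.

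Thus $\Phi$ preserves the three sheets along $C(\G'/f)$, and $f$ is settled in $\G'$.
\end{proof}

\subsection{Finishing the proofs}
\begin{proof}[Proof of Theorem \ref{Rigid}]
The group $S_n$ acts faithfully on the $B_{\{i\}}$ if $g=1$, and on $\cS(B_\varnothing)$ if $g\geq2$. So it suffices to show that $\Phi$, normalized as in Proposition \ref{Start}, is the identity.

In a maximal expansion of $\mathbf B$, every new edge is settled. Let $a$ be an edge of $\mathbf B$, and choose another edge $a'$. In some maximal expansion $a$ and $a'$ remain parallel, so $a$ is settled there. Any two maximal expansions are connected by a sequence of moves, each contracting a new edge and expanding again. By Lemma \ref{Propagate}, $a$ is settled in all of them.

We thus have a maximal graph with all edges settled. By Lemma \ref{Propagate}, this property passes to any maximal graph sharing a one-edge contraction with it. As $\Delta_{g,n}$ is connected through codimension one, $\Phi$ is the identity on every top-dimensional cell, and hence everywhere.
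\end{proof}

\begin{proof}[Proof of Corollary \ref{Royden}]
A torsion-free compact Lie group is trivial. So by Theorem \ref{Main}, any compact Lie subgroup of $\Homeo(Y)$ injects into $\Homeo(Y)/\Homeo_0(Y)$. This proves (a).

For (b), first let $(g,n)\neq(2,1)$. Every homeomorphism of $M_{g,n}^\trop$ fixes $o$, which is the only vertex of color $-1$. So the isometry group of either space is compact, by the Arzel\`a--Ascoli theorem. It acts faithfully on the set of points having a Euclidean ball as a neighborhood. This is a dense Riemannian manifold with finitely many components, so its isometry group is a Lie group \cite{MS}. Our group is therefore a compact Lie group containing $S_n$, and equals $S_n$ by (a).

If $(g,n)=(2,1)$, an isometry preserves $W=\{x\geq y\geq z\geq0\}$, whose induced length metric is Euclidean. It is a flat triangle with angles $\pi/2,\pi/3,\pi/6$, or the cone on a spherical triangle with angles $\pi/2,\pi/3,\pi/4$. Neither has a nontrivial symmetry, so every isometry fixes $W$ pointwise. As above, the isometries then form a compact Lie group. By \S\ref{Exceptional}, the class of a homeomorphism in $(\Z/2)^2$ is determined by its restriction to $W$. So this group lies in $\Homeo_0(Y)$, and is trivial.
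\end{proof}

\begin{thebibliography}{FHK21}

\bibitem[ACP15]{ACP} D.~Abramovich, L.~Caporaso, and S.~Payne, \emph{The tropicalization of the moduli space of curves}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015), 765--809.

\bibitem[AK12]{AK} Y.~Algom-Kfir, \emph{The metric completion of Outer space}, arXiv:1202.6392.

\bibitem[Ale23]{Alexander} J.~W. Alexander, \emph{On the deformation of an $n$ cell}, Proc. Natl. Acad. Sci. USA \textbf{9} (1923), 406--407.

\bibitem[AP18]{AP} A.~Abreu and M.~Pacini, \emph{The automorphism group of $M_{0,n}^{\trop}$ and $\overline{M}_{0,n}^{\trop}$}, J. Combin. Theory Ser. A \textbf{154} (2018), 583--597.

\bibitem[BV01]{BV} M.~Bridson and K.~Vogtmann, \emph{The symmetries of Outer space}, Duke Math. J. \textbf{106} (2001), 391--409.

\bibitem[CGP21]{CGP} M.~Chan, S.~Galatius, and S.~Payne, \emph{Tropical curves, graph complexes, and top weight cohomology of $\mathcal{M}_g$}, J. Amer. Math. Soc. \textbf{34} (2021), 565--594.

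\bibitem[Dre69]{Dress} A.~Dress, \emph{Newman's theorems on transformation groups}, Topology \textbf{8} (1969), 203--207.

\bibitem[FHK21]{FHK} S.~Freedman, J.~Hlavinka, and S.~Kannan, \emph{Automorphisms of tropical Hassett spaces}, arXiv:2102.12433.

\bibitem[FM09]{FM} S.~Francaviglia and A.~Martino, \emph{The isometry group of Outer space}, arXiv:0912.0299.

\bibitem[FM10]{FMo} B.~Farb and A.~Mohammadi, \emph{The extremal symmetry of arithmetic simplicial complexes}, arXiv:1006.3730.

\bibitem[Gri19]{Grindstaff} G.~Grindstaff, \emph{The isometry group of phylogenetic tree space is $S_n$}, arXiv:1901.02982.

\bibitem[Kan20]{Kannan} S.~Kannan, \emph{Symmetries of tropical moduli spaces of curves}, arXiv:2004.10912.

\bibitem[MS39]{MS} S.~B. Myers and N.~E. Steenrod, \emph{The group of isometries of a Riemannian manifold}, Ann. of Math. \textbf{40} (1939), 400--416.

\bibitem[New31]{Newman} M.~H.~A. Newman, \emph{A theorem on periodic transformations of spaces}, Quart. J. Math. \textbf{2} (1931), 1--8.

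\end{thebibliography}
\end{document}
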